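# Optimal Construction of Many-Body Anyons from Bosons and Fermions in One Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing exact constructions of one-dimensional anyons in the continuum use a two-atom molecule or a single impurity, so the anyonic signal is carried by one atom. We determine, up to constant factors, how many of $N$ atoms can carry it. For any $N$, exchange phase $\alpha\in[0,\pi]$, scattering length and trap, we construct eigenstates of a spin-1/2 gas whose one-body density matrix contains the exact anyonic one. Its weight is of order $N^{1-\alpha/\pi}$ atoms in a Bose gas and $N^{\alpha/\pi}$ atoms in a Fermi gas. We prove that these powers are optimal for every fixed number of internal states and every spin texture, and that no number of internal states can exceed the larger of the two. The best attainable signal therefore grows at least as $\sqrt N$, but for fractional $\alpha$ it is never a finite fraction of the gas.

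---

In one dimension (1D), particles keep a definite order between collisions, and statistics enters only when the wavefunctions for different orders are joined. This underlies the boson-fermion mapping [1] and its anyonic versions [2]. Wang, Chen and Cui [3] extended it to a boson-anyon-fermion (BAF) mapping: systems with the same scattering length $l$ share their spectrum and position distribution for every exchange phase $\alpha$. The phase appears in off-diagonal quantities, such as the asymmetric momentum distribution and its chiral $k^{-3}$ tail [3,4].

Real atoms are bosons or fermions, so the phase must be supplied from elsewhere. On lattices it has been placed in a density-dependent hopping [5]. In the continuum it can be stored in the spin. Ref. [3] built a two-atom anyonic molecule in this way and proposed a BCS-type state of such molecules. Among $N$ strongly repulsive atoms, a single impurity in a spin wave has anyonic one-body correlations [6]. This has been observed in a Bose gas [7] and made exact on finite rings [8]. With several impurities, the agreement found so far is qualitative [9].

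In all of these exact constructions, one atom carries the anyonic signal, however large the gas is. Could a better spin state, or more internal states, anyonize a finite fraction of the atoms? To our knowledge, neither a construction with a provably larger signal nor a general limit has been given.

Here we give both, and they match. We promote the BAF mapping to an identity between the anyon field and the field of a spin-1/2 gas, with a weight that grows as a power of $N$. We then prove that no spin texture gives a larger power.

We first fix the setting. In the ordered region $X=(x_1<\dots<x_N)$, let $H_l$ be the kinetic and trap energy with the boundary condition of Ref. [3],

$$\lim_{x\equiv x_{j+1}-x_j\to0^+}\left(\frac1l+\partial_x\right)\psi(X)=0. \tag{1}$$

The anyon wavefunction is $\psi$ times a factor $e^{i\alpha}$ for each pair that is out of order. The anyon field thus acts as

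$$[\hat a_\alpha(x)\psi](Y)=e^{i\alpha m}\,\psi(Y\cup x), \tag{2}$$

where $Y$ lists the other $N-1$ positions and $m$ of them lie to the left of $x$. The anyonic one-body density matrix $\rho_\alpha(x,x')=\langle\hat a_\alpha^\dagger(x')\hat a_\alpha(x)\rangle$ has trace $N$.

Now take bosonic ($\varepsilon=1$) or fermionic ($\varepsilon=-1$) atoms with $d$ internal states, which we call spins. Their state $\Phi(X)$ is a vector of a spin chain whose $j$th site is the $j$th atom from the left. The atomic field acts as

$$[\hat c_\sigma(x)\Phi](Y)=\varepsilon^m D^\sigma_{m+1}\Phi(Y\cup x), \tag{3}$$

where $D_j^\sigma$ projects site $j$ on $\sigma$ and deletes it from the chain. Comparing Eqs. (2) and (3), the spins must supply a phase $q=\varepsilon e^{i\alpha}\equiv e^{i\theta}$ per site, with $|\theta|\le\pi$. We define

$$\nu=\frac{|\theta|}{\pi}=\begin{cases}\alpha/\pi&\text{(bosons)},\\ 1-\alpha/\pi&\text{(fermions)},\end{cases}\qquad \nu_*=\min(\nu,1-\nu). \tag{4}$$

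By an *encoding* we mean a map

$$\psi(X)\ \mapsto\ \Phi(X)=\psi(X)\,\chi(X), \tag{5}$$

where $\chi(X)$ is a unit spin vector, continuous inside the ordered region. Apart from continuity, this is the general linear map that preserves the position distribution, as the BAF mapping does. It includes position-dependent spin textures. We also allow $\chi$ to be entangled with an ancilla, which covers mixed spin states.

Let $\rho=\sum_\sigma\rho_\sigma$ be the one-body density matrix of the atoms. The *yield* of an encoding is the largest $Z$ such that

$$\rho\ \ge\ Z\rho_\alpha\qquad\text{for every }\psi. \tag{6}$$

The atomic momentum distribution is then $Z$ times the anyonic one plus a nonnegative background, and $NZ$ counts the atoms in the anyonic part. A background has to be allowed. For constant $\chi$ and $q\ne1$, a background-free signal in one spin component forces that component to hold at most one atom (Sec. II D of the Supplementary Materials).

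Our main result is the following. *For all $N\ge2$, $d\ge2$ and $\alpha\in[0,\pi]$, the largest yield of any encoding satisfies*

$$\boxed{\ \frac{1}{72}\,N^{-\nu}\ \le\ Z_{\max}\ \le\ \min\left\{16\,d\,N^{-\nu},\ 33\,N^{-\nu_*}\right\}.\ } \tag{7}$$

*The lower bound is reached with $d=2$ and a constant $\chi$. With a smaller absolute constant it is reached by a pure spin state without an ancilla. For $d\ge2N$ it also holds with $\nu_*$ in place of $\nu$.*

Thus $\nu$ is the exact exponent at every fixed $d$, and $\nu_*$ is the exact exponent when $d$ is unrestricted. Two internal states already give the best power, provided one uses bosons for $\alpha\le\pi/2$ and fermions for $\alpha\ge\pi/2$.

We begin with the construction. Let the s- and p-wave scattering lengths equal $l$ in all spin channels. The hard-core gas is the case $l=0$. Every spin component then obeys Eq. (1), so the Hamiltonian is $H=H_l\otimes1$. This extends the spin-charge separation of the hard-core gas [10] to finite $l$. For constant $\chi$, the state $\psi\chi$ is an exact eigenstate whenever $\psi$ is.

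Write $D_j\equiv D_j^\downarrow$. Suppose that unit vectors $\chi_N$ and $\chi_{N-1}$, on chains of $N$ and $N-1$ sites, satisfy

$$\langle\chi_{N-1}|D_{m+1}|\chi_N\rangle=\sqrt Z\,q^m,\qquad m=0,\dots,N-1. \tag{8}$$

Define the isometry $V\psi=\psi\chi_n$ on states of $n=N$ or $N-1$ particles. Equations (2) and (3) give the operator form of the mapping,

$$HV=VH_l,\qquad V^\dagger\hat c_\downarrow(x)V=\sqrt Z\,\hat a_\alpha(x). \tag{9}$$

Inserting $1=VV^\dagger+(1-VV^\dagger)$ between $\hat c_\downarrow^\dagger$ and $\hat c_\downarrow$ yields $\rho_\downarrow\ge Z\rho_\alpha$, and hence Eq. (6).

A single impurity, $\chi_N\propto\sum_m q^m|{\downarrow}\text{ at site }m+1\rangle$, solves Eq. (8) with $Z=1/N$. For $N=2$ this is the molecule of Ref. [3], with the spin labels interchanged. The obstacle to using more impurities is that two identical $\downarrow$ atoms cannot acquire a fractional phase on exchange.

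We supply the missing phase with ancilla unitaries $U_0,\dots,U_{N-1}$ and a unit vector $\Omega$ obeying

$$U_kU_j=q\,U_jU_k\quad(j<k),\qquad \langle\Omega|U_j|\Omega\rangle=u\ge(4N)^{-\nu/2}. \tag{10}$$

These are oscillator displacements, given explicitly in Sec. I A. Fix $0<p<1$ and set

$$\kappa=\frac{1-p}{1-p\bar q},\qquad |\kappa|\le1.$$

We multiply $U_0$ by an independent random phase of mean $\kappa$, stored in the ancilla. This preserves the commutation rules and changes the expectation of $U_0$ to $\kappa u$.

Consider a spin configuration $w$ of length $n\le N$ with $M$ down spins. Let $y_1\le\dots\le y_M$ be the numbers of $\uparrow$ spins to the left of each $\downarrow$, and let $P(w)=p^M(1-p)^{n-M}$. Our state is

$$\chi_n=\sum_w\sqrt{P(w)}\;q^{\,y_1+\dots+y_M}\;|w\rangle\otimes U_{y_M}\cdots U_{y_1}|\Omega\rangle. \tag{11}$$

It is normalized because the $U$'s are unitary.

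To verify Eq. (8), insert a $\downarrow$ after the first $m$ spins of a configuration $w'$ of length $N-1$. Suppose these $m$ spins contain $y$ up spins and end in a run of exactly $r$ down spins. The new spin has label $y$, and no other label changes, so the amplitude gains a factor $\sqrt p\,q^y$. The new operator $U_y$ reaches $|\Omega\rangle$ after passing $m-y-r$ operators with smaller labels, which gives $q^{m-y-r}$. Therefore

$$\langle\chi_{N-1}|D_{m+1}|\chi_N\rangle=\sqrt p\,\sum_{w'}P(w')\,q^{m-r}\,\langle\Omega|U_y|\Omega\rangle. \tag{12}$$

A run of length $r<m$ has probability $(1-p)p^r$ and implies $y\ge1$. The run $r=m$ has probability $p^m$ and implies $y=0$. The right side of Eq. (12) is thus

$$\sqrt p\,u\,q^m\Big[(1-p)\sum_{r=0}^{m-1}(p\bar q)^r+\kappa\,(p\bar q)^m\Big]=\sqrt p\,u\,\kappa\,q^m .$$

The modulus is exactly independent of $m$, including at the ends of the chain. Absorbing the phase of $\kappa$ into $\chi_N$, we obtain Eq. (8) with

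$$Z=\frac{p(1-p)^2\,u^2}{1-2p\cos\theta+p^2}. \tag{13}$$

At $p=1/2$ this gives

$$Z\ge\frac{(4N)^{-\nu}}{10-8\cos\theta}\ge\frac{N^{-\nu}}{72},$$

which is the lower bound in Eq. (7). Section III removes the ancilla.

The upper bound comes from locality. We place the atoms on $2N$ points. A large yield requires the operators that move an atom from one point to another, dressed with the anyonic phase, to have large expectation values together. However, two such hops whose paths cross commute only up to $e^{2i\alpha}$, because each changes the number of atoms that the other passes. This holds for the hops summed over spin, so it does not depend on $d$.

Among $r$ consecutive hops of length $r$, every pair crosses. We show that their average has norm at most $2r^{-\nu_*}$, which leads to the second upper bound in Eq. (7). Treating each spin component separately gives the first. Section II contains both proofs and shows that the bounds are stable. If the signal may be any mixture of phases within $\pm\delta$ of $\alpha$, they hold with $N$ replaced by $\min(N,1/\delta)$ and an extra factor $4/3$.

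Equation (9) also shows how the signal can be read out. Since $VV^\dagger$ commutes with $H$, the hole spectral function of the $\downarrow$ atoms is $Z$ times the anyonic one plus a nonnegative term. If one $\downarrow$ atom is removed and the rest is projected on $\chi_{N-1}$, the removed atom has exactly the density matrix $\rho_\alpha/N$, including its chiral tail. For bosons with $\alpha=\pi/4$ and $N=1000$, Eq. (13) guarantees $NZ>28$, compared with $1$ for a single impurity.

We have not optimized the constants. At $\alpha=\pi/2$ and $p=1/2$, the guarantee is $NZ\ge\sqrt N/20$, which exceeds one only for $N>400$. The result concerns one-body correlations, and we do not give an experimental protocol for preparing the state (11). For $\nu>1/2$, the crossover between fixed $d$ and $d\ge2N$ also remains open.

In summary, a spin-1/2 gas with a common scattering length can carry an exact anyonic signal of order $N^{1-\nu}$ atoms, for any trap and interaction strength. This power is optimal, and additional internal states can at most exchange the roles of bosons and fermions.

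Finally, we relate the exponent to earlier work. Correlators of strongly repulsive gases can be written as averages of anyonic ones [6], and power-law weights are familiar from studies of particular spin chains. The square-root singularity of the Heisenberg chain [11] matches our exponent at $\alpha=\pi/2$. In conformal language, $Z\lesssim N^{-\nu}$ says that a scaling dimension cannot be smaller than the conformal spin. Equation (7) establishes such a limit at finite $N$ for arbitrary spin states, with no assumption of conformal or translational invariance.

---

# Supplementary Materials

Section I proves two lemmas on operators that commute up to a phase. Section II proves the upper bounds, and Sec. III completes the statements about the lower bound.

## I. Operators with fractional commutation rules

The unitaries below are a finite version of chiral vertex operators. The idea in Lemma 2, completing an operator to a fermion with a second tensor factor, comes from the proof that smeared vertex operators of small charge are bounded [12].

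### A. Unitaries with a large expectation value

**Lemma 1.** *For $K\ge1$ and $|\beta|\le\pi$, there are $K$ unitaries $U_j$ and a unit vector $\Omega$ such that*

$$U_jU_k=e^{i\beta}U_kU_j\quad(j<k),\qquad\langle\Omega|U_j|\Omega\rangle=u\ge(4K)^{-|\beta|/2\pi},$$

*with $u$ independent of $j$.*

*Proof.* The case $K=1$ is trivial. Let $K\ge2$ and $\beta\ge0$. Take oscillators $b_s$, $s=1,\dots,\lfloor K/2\rfloor$, with vacuum $\Omega$, and set

$$\phi_j=\sum_s g_s\left(e^{i\omega_sj}b_s+e^{-i\omega_sj}b_s^\dagger\right),\qquad \omega_s=\frac{\pi(2s-1)}{K},\qquad g_s^2=\frac\beta K\cot\frac{\omega_s}2. \tag{S1}$$

When $e^{i\omega K}=-1$, we have $\sum_{r=1}^{K-1}e^{-i\omega r}=-i\cot(\omega/2)$. Inverting this antiperiodic Fourier transform gives

$$\frac2K\sum_s\cot\frac{\omega_s}2\,\sin\omega_sr=\operatorname{sgn}r,\qquad|r|<K.$$

Hence $[\phi_j,\phi_k]=i\beta\operatorname{sgn}(j-k)$, and $U_j=e^{i\phi_j}$ has the stated commutation rule.

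Its vacuum expectation is $u=\exp(-\frac12\sum_sg_s^2)$. Using $\cot t\le1/t$ and $\sum_{s=1}^n(2s-1)^{-1}\le1+\frac12\ln n$, we find

$$\sum_sg_s^2\le\frac{2\beta}\pi\sum_s\frac1{2s-1}\le\frac\beta\pi\ln\frac{e^2K}{2}\le\frac\beta\pi\ln4K .$$

For $\beta<0$, use $|\beta|$ in $g_s$ and reverse the signs of the exponents in Eq. (S1). ∎

Equation (10) is the case $K=N$, $\beta=-\theta$.

### B. A norm bound

**Lemma 2.** *Let $|\gamma|\le\pi$, and let $B_1,\dots,B_r$ satisfy*

$$B_jB_k^\dagger=e^{i\gamma}B_k^\dagger B_j\quad(j<k),\qquad B_j^\dagger B_j+B_jB_j^\dagger\le1 .$$

*Then*

$$\Big\|\sum_jB_j\Big\|^2\le r\,(4r)^{1-|\gamma|/\pi}. \tag{S2}$$

*Proof.* Choose $\beta$ with $\gamma-\beta=\pm\pi$ and $|\beta|=\pi-|\gamma|$, and take $r$ unitaries from Lemma 1. They obey $U_jU_k^\dagger=e^{-i\beta}U_k^\dagger U_j$ for $j<k$. Hence $B_j\otimes U_j$ anticommutes with $(B_k\otimes U_k)^\dagger$ whenever $j\ne k$.

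For $Q=\sum_jB_j\otimes U_j$, the cross terms therefore cancel:

$$Q^\dagger Q+QQ^\dagger=\sum_j\left(B_j^\dagger B_j+B_jB_j^\dagger\right)\otimes1\le r .$$

Thus $\|Q\|^2\le r$. Taking the expectation in $\Omega$ on the second factor gives $u\sum_jB_j$ and cannot increase the norm. So $\|\sum_jB_j\|^2\le r/u^2$, which is Eq. (S2). ∎

## II. Upper bounds on the yield

### A. Reduction to a lattice

Fix a set $Y$ of $N-1$ distinct points and further distinct points $\xi_1,\dots,\xi_s\notin Y$. Let $m_i$ be the number of points of $Y$ to the left of $\xi_i$.

We test Eq. (6) with narrow, normalized, real wave packets $h$. The state $\psi$ has one particle in a packet at each point of $Y$, and one more in the orbital $\sum_ia_ih(x-\xi_i)$. Evaluate both sides of Eq. (6) in the orbital $\sum_ih(x-\xi_i)$. Only the last particle can be removed from this orbital. As the packets shrink, continuity of $\chi$ gives

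$$\sum_\sigma\Big\|\sum_ia_i\,\varepsilon^{m_i}D^\sigma_{m_i+1}\chi(Y\cup\xi_i)\Big\|^2\ge Z\,\Big|\sum_ia_ie^{i\alpha m_i}\Big|^2. \tag{S3}$$

With $a_i=e^{-i\alpha m_i}$, this becomes

$$\sum_\sigma\Big\|\sum_iq^{-m_i}D^\sigma_{m_i+1}\chi(Y\cup\xi_i)\Big\|^2\ge Zs^2. \tag{S4}$$

Now choose $K=2N$ points on the line, labeled $1,\dots,K$ from left to right. Give each point the basis $|0\rangle$ (empty) and $|\sigma\rangle$ (occupied), and form the ordinary tensor product of these spaces with the ancilla. Define the unit vector

$$|\Lambda\rangle=\binom KN^{-1/2}\sum_{|X|=N}|X,\chi(X)\rangle ,$$

in which the occupied points $X$ carry the spins of $\chi(X)$ in order. With $\hat n_{<k}$ the number of atoms to the left of point $k$, set

$$A_{k\sigma}=q^{-\hat n_{<k}}\,|0\rangle\langle\sigma|_k,\qquad F_\sigma=\sum_kA_{k\sigma},\qquad W=\sum_\sigma\|F_\sigma\Lambda\|^2 .$$

The component of $F_\sigma\Lambda$ with occupied set $Y$ is $\binom KN^{-1/2}$ times the vector in Eq. (S4), with the $\xi_i$ running over the $N+1$ points outside $Y$. Summing over $Y$ gives

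$$W\ge Z\,(N+1)^2\binom{2N}{N-1}\Big/\binom{2N}{N}=Z\,N(N+1). \tag{S5}$$

It remains to bound $W$ from above. The two bounds below hold for every $N$-atom lattice state.

### B. A fixed number of internal states

Fix $\sigma$. For $j<k$, the operator $A_{j\sigma}$ lowers $\hat n_{<k}$ by one, so

$$A_{j\sigma}A_{k\sigma}^\dagger=q\,A_{k\sigma}^\dagger A_{j\sigma}.$$

Also, $A_{k\sigma}^\dagger A_{k\sigma}+A_{k\sigma}A_{k\sigma}^\dagger$ is a projector. Lemma 2 with $\gamma=\theta$ gives $\|F_\sigma\|^2\le K(4K)^{1-\nu}$. Hence

$$W\le2dN(8N)^{1-\nu}\le16\,d\,N^{2-\nu}.$$

Together with Eq. (S5), this proves $Z\le16\,d\,N^{-\nu}$.

### C. Any number of internal states

For $j<k$, define the hop summed over spin,

$$G_{jk}=\sum_\sigma A_{j\sigma}^\dagger A_{k\sigma}=q^{-\hat n_{jk}}\,T_{jk},\qquad T_{jk}=\sum_\sigma|\sigma\rangle\langle0|_j\;|0\rangle\langle\sigma|_k ,$$

where $\hat n_{jk}$ counts the atoms strictly between $j$ and $k$. The operator $G_{jk}^\dagger G_{jk}$ projects on "$j$ empty, $k$ occupied", and $G_{jk}G_{jk}^\dagger$ projects on the reverse. Their sum is at most 1, for any $d$.

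Consider two crossing hops, $j<j'<k<k'$. The operators $T_{jk}$ and $T_{j'k'}^\dagger$ act on different points and commute. The first lowers $\hat n_{j'k'}$ by one, and the second lowers $\hat n_{jk}$ by one. Moving the phase factors to the left gives

$$G_{jk}G_{j'k'}^\dagger=q\;q^{\hat n_{j'k'}-\hat n_{jk}}\,T_{jk}T_{j'k'}^\dagger,\qquad G_{j'k'}^\dagger G_{jk}=q^{-1}\,q^{\hat n_{j'k'}-\hat n_{jk}}\,T_{jk}T_{j'k'}^\dagger .$$

Therefore

$$G_{jk}G_{j'k'}^\dagger=q^2\,G_{j'k'}^\dagger G_{jk}, \tag{S6}$$

and $q^2=e^{i\gamma}$ with $|\gamma|=2\pi\nu_*$.

Fix a hop length $r$. Divide the starting points $j=1,\dots,K-r$ into consecutive groups of at most $r$ points. There are at most $\lceil(K-r)/r\rceil\le K/r$ groups.

Within one group, all hops $G_{j,j+r}$ cross each other. By Lemma 2 their sum has norm at most $2r(4r)^{-\nu_*}$. Adding the groups gives

$$\Big\|\sum_jG_{j,j+r}\Big\|\le2K\,(4r)^{-\nu_*}. \tag{S7}$$

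The diagonal terms of $\sum_\sigma F_\sigma^\dagger F_\sigma$ add up to the atom number. Using $\nu_*\le1/2$ and $K=2N$, we obtain

$$W\le N+4K\sum_{r=1}^{K-1}(4r)^{-\nu_*}\le N+8K^2(4K)^{-\nu_*}\le33\,N^{2-\nu_*}.$$

Together with Eq. (S5), this proves $Z\le33\,N^{-\nu_*}$.

### D. Weaker and stronger forms of Eq. (6)

First suppose only that $\rho\ge\int d\mu(\alpha')\,\rho_{\alpha'}$ for every $\psi$, where $\mu$ is a positive measure of total mass $Z$ on $|\alpha'-\alpha|\le\delta$. Put

$$n=\min\left(N,\,1+\lfloor1/\delta\rfloor\right)\ge\min(N,1/\delta).$$

Repeat the argument with $n$ atoms on $2n$ points. The other atoms are fixed to the right of these points, and their spins count as part of the ancilla.

The right side of Eq. (S4) becomes $\int d\mu(\alpha')\,|\sum_ie^{i(\alpha'-\alpha)m_i}|^2$. Since $0\le m_i\le n-1$, the phases in the sum lie in an arc of length at most 1. This quantity is therefore at least $Zs^2\cos^2(1/2)\ge\frac34Zs^2$, and

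$$Z\le\tfrac43\min\left\{16\,d\,n^{-\nu},\ 33\,n^{-\nu_*}\right\}. \tag{S8}$$

Next suppose that $\chi$ is constant, $q\ne1$, and $\rho_\downarrow=Z\rho_\alpha$ exactly for every $\psi$. Then Eq. (S3) holds with equality for the single term $\sigma={\downarrow}$.

Choose two points with $m_1=j-1$ and $m_2=j$, and coefficients that make the right side vanish. This gives $D_{j+1}\chi=qD_j\chi$ for $j=1,\dots,N-1$. The identity $D_jD_{j+1}=D_jD_j$ then implies $(1-q)D_jD_j\chi=0$.

All the vectors $D_k\chi$ are proportional, so $D_jD_k\chi=0$ for all $j$ and $k$. Thus $\chi$ contains at most one $\downarrow$, and $NZ\le1$. This agrees with the role of the single impurity found on a ring in Ref. [8].

## III. Further forms of the construction

### A. Pure spin states

We show that Eq. (8) has a solution without an ancilla, with $Z\ge cN^{-\nu}$ for an absolute constant $c>0$. The method is to project the ancilla on a random vector and then correct the error exactly in the one-impurity sector.

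Take $p=1/2$. Multiply each $U_y$ by a further independent random phase $v_y$, which equals 1 with probability $1/2$ and is uniformly distributed otherwise. Every nonzero power of $v_y$ has mean $1/2$. The calculation after Eq. (12) now gives

$$f_m\equiv\langle\chi_{N-1}|D_{m+1}|\chi_N\rangle=\tfrac12\sqrt{Z_0}\;q^m,$$

where $Z_0$ is the value in Eq. (13).

Let $\varrho$ be the spin density matrix of $\chi_N$, and let $n_y(w)$ be the number of $\downarrow$ spins in $w$ with label $y$. Averaging over the $v_y$ gives

$$|\varrho(w,w')|\le2^{-N}\,2^{-\Delta(w,w')},$$

where $\Delta(w,w')$ counts the labels with $n_y(w)\ne n_y(w')$.

To bound the row sums, regard $w$ as the beginning of an infinite sequence of fair random spins. In that sequence the $n_y$ are independent, and each takes any given value with probability at most $1/2$. By Hoeffding's inequality, $w$ contains at least $\lfloor N/4\rfloor$ up spins except with probability at most $e^{-N/8}$. In that event its first $\lfloor N/4\rfloor$ values of $n_y$ agree with those of the infinite sequence. Hence

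$$\|\varrho\|\le\max_{w'}\sum_w|\varrho(w,w')|\le e^{-N/8}+(3/4)^{\lfloor N/4\rfloor}\le\frac{C_0}N, \tag{S9}$$

with an absolute constant $C_0$.

Expand $\chi_N=\sum_e\zeta_e\otimes|e\rangle$ and $\chi_{N-1}=\sum_e\eta_e\otimes|e\rangle$ in an orthonormal basis of the ancilla. With independent uniform phases $z_e$, define

$$\zeta=\sum_ez_e\zeta_e,\qquad\eta=\sum_ez_e\eta_e,\qquad\tilde f_m=\langle\eta|D_{m+1}|\zeta\rangle .$$

The means of $\|\zeta\|^2$ and $\|\eta\|^2$ are 1. The mean of $\tilde f_m$ is $f_m$, and its variance is

$$\sum_{e\ne e'}|\langle\eta_e|D_{m+1}|\zeta_{e'}\rangle|^2\le\sum_e\langle\eta_e|D_{m+1}\,\varrho\,D_{m+1}^\dagger|\eta_e\rangle\le\|\varrho\| .$$

By Eq. (S9), some choice of phases therefore satisfies

$$\|\zeta\|^2+\|\eta\|^2+C_0^{-1}\sum_m|\tilde f_m-f_m|^2\le3 .$$

Remove the one-$\downarrow$ component from $\zeta$ and the all-$\uparrow$ component from $\eta$. Since $D_{m+1}$ lowers the number of $\downarrow$ spins by exactly one, this changes $(\tilde f_m)$ by a vector of Euclidean norm at most $\|\zeta\|\|\eta\|\le3/2$. The remaining amplitudes can be written as $f_m-t_m$, with

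$$\Big(\sum_m|t_m|^2\Big)^{1/2}\le C_1\equiv\tfrac32+\sqrt{3C_0}.$$

Now add $\sum_mt_m|{\downarrow}\text{ at site }m+1\rangle$ to $\zeta$, and add $|{\uparrow\cdots\uparrow}\rangle$ to $\eta$. The amplitudes become exactly $f_m$, and the squared norms are at most $3+C_1^2$ and $4$. After normalization, these pure spin states satisfy Eq. (8) with

$$Z\ge\frac{Z_0}{16\,(3+C_1^2)}\ge cN^{-\nu}.$$

### B. Many internal states

Let $d\ge2N$, so that each atom can carry a spin-1/2 and an additional label with $N$ values. Put the labels in their totally antisymmetric state. Moving the label at site $m+1$ to the front of the chain multiplies this state by $(-1)^m$.

In the density matrix summed over internal states, the labels therefore act exactly as the replacement $\varepsilon\to-\varepsilon$ in Eq. (3). This replaces $\nu$ by $1-\nu$. Using the state (11) with or without the labels, whichever is better, gives $Z\ge N^{-\nu_*}/72$. This completes the proof of the main result.
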